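\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\cost}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Null controllability for a heat equation with an arbitrary\\ singular potential satisfying a Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the heat equation with a singular potential $V$ on a bounded $C^2$ domain $\Omega\subset\RR^N$, controlled from an arbitrary open subset. Let $N\le3$, and let $V\ge0$ be at most $1/(4\delta^2)$ near the boundary, where $\delta$ is the distance to the boundary. We prove that the equation is null controllable, uniformly with respect to truncation of $V$, if and only if $V$ satisfies a Hardy inequality. The critical constant is allowed, and nothing is assumed about the form of $V$ or its singular set. The cost in small time is at most $\exp(C/T)$, and the sharp Lebeau--Robbiano spectral inequality holds. The result is false for every $N\ge4$. We also treat sign-changing potentials and general boundary singularities, under a boundary condition whose exponent is sharp. The main tool is a new Carleman estimate that involves no derivative of the potential.
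\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\RR^N$ be a bounded connected open set of class $C^2$ with boundary $\Gamma$. Write $\delta(x)=\operatorname{dist}(x,\Gamma)$ and $\Omega_d=\{x\in\Omega:\delta(x)<d\}$. Given $T>0$, a non-empty open set $\omega\subset\Omega$ and a real potential $V\in L^1_{\rm loc}(\Omega)$, we consider
\begin{equation}\label{heat}
\begin{cases}
u_t-\Delta u-Vu=f\one_\omega&\text{in }\Omega\times(0,T),\\
u=0&\text{on }\Gamma\times(0,T),\\
u(0)=u_0\in L^2(\Omega).
\end{cases}
\end{equation}
The equation is \emph{null controllable} if for every $u_0$ some $f\in L^2(\omega\times(0,T))$ gives $u(T)=0$. Let $H$ be the Dirichlet realisation of $-\Delta-V$ described in Section \ref{s:hardy}. By duality, null controllability is equivalent to the observability inequality
\begin{equation}\label{obs}
\|e^{-TH}v\|^2\le\cost^2\int_0^T\|e^{-tH}v\|_\omega^2\,dt,\qquad v\in L^2(\Omega).
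\end{equation}
Here $\|\cdot\|_S$ is the norm of $L^2(S)$ and $\|\cdot\|=\|\cdot\|_\Omega$. The best constant $\cost=\cost(T,\omega,V)\in[0,\infty]$ is the \emph{cost} of control. It is also the best constant in $\|f\|_{L^2}\le\cost\|u_0\|$ for controls of minimal norm.

For the classical inverse-square potentials, the threshold for control is the Hardy constant. Each of the proofs depends on the explicit formula for the potential. Our first result shows that in dimension at most three the Hardy inequality alone decides the question.

\begin{theorem}\label{t:main}
Let $N\le3$ and $0\le V\in L^1_{\rm loc}(\Omega)$, with $V\le1/(4\delta^2)$ near $\Gamma$. Set $V_n=\min\{V,n\}$. For any $T>0$ and any non-empty open $\omega\subset\Omega$, the following are equivalent.
\begin{itemize}
\item[(i)] There is $A\ge0$ such that
\begin{equation}\label{hardy}
\int_\Omega V|u|^2\le\int_\Omega|\nabla u|^2+A\int_\Omega|u|^2,\qquad u\in C_c^\infty(\Omega).
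\end{equation}
\item[(ii)] $\sup_n\cost(T,\omega,V_n)<\infty$.
\end{itemize}
If they hold, then \eqref{heat} is null controllable and $\cost(T,\omega,V)\le\exp(C(T+1/T))$, with $C$ independent of $T$.
\end{theorem}

Thus $V$ may have infinitely many poles, or be singular on curves or Cantor sets. It may be unbounded on every open subset of $\omega$, and the constant $1$ in front of the gradient in \eqref{hardy} may be optimal.

Theorem \ref{t:main} follows from a quantitative statement that allows both signs and general behaviour at $\Gamma$. Put $q_V(u)=\int_\Omega(|\nabla u|^2-V|u|^2)$. For $K\ge1$ and $0<\gamma\le2$, we write $V\in\HH(K,\gamma)$ if
\begin{align}
\int_\Omega|V||u|^2&\le\int_\Omega|\nabla u|^2+K\int_\Omega\frac{|u|^2}{\delta^2},&&u\in C_c^\infty(\Omega),\tag{H1}\label{H1}\\
q_V(u)&\ge K^{-1}d^{-\gamma}\|u\|^2,&&u\in C_c^\infty(\Omega_d),\quad0<d\le1/K.\tag{H2}\label{H2}
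\end{align}

\begin{theorem}\label{t:general}
Let $V\in\HH(K,\gamma)$ with $1<\gamma\le2$. Assume that $N\le3$, or that $N$ is arbitrary and $|V|\le K/\delta^2$. Let $\alpha=1/2$ if $\gamma=2$, and let $\alpha\in(1/\gamma,1)$ otherwise. There is $C=C(\Omega,\omega,K,\gamma,\alpha)$ such that
\begin{equation}\label{spectral}
\|u\|\le e^{C\lambda^\alpha}\|u\|_\omega\qquad\text{for all }\lambda\ge1,\quad u\in\operatorname{Ran}\one_{(-\infty,\lambda]}(H).
\end{equation}
Moreover, \eqref{heat} is null controllable in every time $T>0$, and
\begin{equation}\label{costbound}
\cost(T,\omega,V)\le\exp\big(C(T+T^{-\alpha/(1-\alpha)})\big).
\end{equation}
\end{theorem}

Neither the restriction on the dimension nor the condition at the boundary can be removed, and the range $\gamma>1$ is sharp.

\begin{theorem}\label{t:sharp}
\begin{itemize}
\item[(a)] Let $N\ge4$ and $y\in\Omega$. There is $V\ge0$, compactly supported in $\Omega$ and locally bounded off $y$, which satisfies \eqref{hardy} with $A=0$ and for which \eqref{heat} is not null controllable, for any $T$ and any $\omega$ with $y\notin\overline\omega$.
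\item[(b)] Let $N=3$ and $y\in\Gamma$. The same conclusion holds for some $V\ge0$ that is locally bounded in $\Omega$ and satisfies \eqref{hardy} with $A=0$.
\item[(c)] Let $\Omega$ be the unit ball of $\RR^3$, $\omega=B(0,1/4)$ and $0<\gamma\le1$. There are $K$ and bounded potentials $0\le V^m\in\HH(K,\gamma)$ such that $\cost(T,\omega,V^m)\to\infty$. This holds for every $T$ if $\gamma<1$, and for small $T$ if $\gamma=1$.
\end{itemize}
\end{theorem}

The link between Hardy inequalities and singular heat equations goes back to Baras and Goldstein \cite{BG}, who identified the threshold for the existence of positive solutions when $V=\mu/|x|^2$. Cabr\'e and Martel \cite{CM} showed that, for general $V\ge0$, existence is governed by \eqref{hardy}. Theorem \ref{t:main} is a counterpart of their result for control.

Null controllability up to the Hardy constant was proved for an interior pole by Vancostenoble and Zuazua \cite{VZ} and, for arbitrary $\omega$, by Ervedoza \cite{Er}. Cazacu \cite{Ca} treated a pole on the boundary, and Biccari and Zuazua \cite{BZ} the potential $\mu/\delta^2$. Boundary control for the latter is studied in \cite{ESV}; see \cite{LWZ} for further references. The weight in \cite{BZ} leads to the cost $\exp(C/T^3)$, and that paper raises the problem of reaching $\exp(C/T)$. Theorem \ref{t:general} gives this cost in every dimension, for all $\mu\le1/4$. For $N=3$ and $|\mu|\le1/4$ it also gives the spectral inequality for $\mu/|x|^2$, which is listed as unknown in \cite{LWZ}.

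For potentials without structure, the results we know assume integrability above the critical exponent $N/2$. Imanuvilov and Yamamoto \cite{IY} require $V\in L^q$ with $q>2N/3$. For time-independent potentials, Le Balc'h and Thabouti \cite{LT} recently reached $q>(N+1)/2$. When $N=3$ both conditions read $q>2$, which excludes $|x|^{-3/2}$. Theorem \ref{t:general} covers $L^{3/2}$, the Kato class and critical inverse-square singularities.

Our method is closer to the theory of qualitative unique continuation. In dimension three, Sawyer \cite{Sa} dominated a conjugated Green kernel by a multiple of the Newtonian kernel, and so treated the Kato class. Kinzebulatov and Shartser \cite{KS} used this to treat form-bounded potentials with sufficiently small bound. We take from these works the idea of pointwise domination, and apply it to Faddeev's Green function \cite{Fa}. Localising to balls on which a convex weight is almost affine is also a known device; see \cite{KT}. The new points are a strict domination with constant one, which reaches the critical case, and a capacity estimate that makes all localisation errors small.

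Section \ref{s:hardy} gives examples and defines the solutions. The Carleman estimate is stated in Section \ref{s:carleman} and applied in Section \ref{s:control} to prove Theorem \ref{t:general}. Section \ref{s:negative} completes the proof of Theorem \ref{t:main} and proves Theorem \ref{t:sharp}. The Carleman estimate is proved in Section \ref{s:proof}, and Section \ref{s:open} lists open problems. The two appendices contain the proofs of the auxiliary results.

\section{Hardy inequalities and well-posedness}\label{s:hardy}

We use the classical inequality $\|u/\delta\|\le C\|\nabla u\|$ on $H_0^1(\Omega)$. Together with \eqref{H1}, it shows that $u\mapsto\int|V||u|^2$ is continuous on $H_0^1(\Omega)$. The next two propositions are proved in Appendix \ref{a:hardy}.

\begin{proposition}\label{p:examples}
In each of the following cases, $V\in\HH(K,\gamma)$ for some $K$.
\begin{itemize}
\item[(a)] $V$ satisfies \eqref{H1}, $V\le1/(4\delta^2)$ near $\Gamma$, and $\gamma=2$.
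\item[(b)] For some $A>0$ we have $V\ge-A/\delta^2$ and $q_V(u)+A\|u\|^2\ge A^{-1}\int|u|^2/\delta^\gamma$ on $C_c^\infty(\Omega)$.
\item[(c)] For some $\theta<1$ and $A>0$ we have $\int|V||u|^2\le\theta\|\nabla u\|^2+A\|u\|^2$ on $C_c^\infty(\Omega)$, and $\gamma=2$.
\end{itemize}
\end{proposition}

Case (a) contains $\mu/\delta^2$ for $\mu\le1/4$. The inequality in (b) is the Hardy inequality with remainder of Brezis--Marcus type \cite{BM} that is used in \cite{BZ}. For $N\le3$, $V\ge0$ and $\gamma>1$, this inequality therefore implies null controllability by itself.

\begin{proposition}\label{p:lower}
If $V\in\HH(K,\gamma)$, then $q_V(u)\ge-K_0\|u\|^2$ on $H_0^1(\Omega)$, with $K_0=K_0(\Omega,K)$.
\end{proposition}

Suppose that \eqref{H1} holds and that $q_V$ is bounded below. For $V_n=\min\{V,n\}$, the form $q_{V_n}$ is closed on $H_0^1(\Omega)$ and defines a self-adjoint operator $H_n$. These forms decrease to $q_V$. By the monotone convergence theorem for forms \cite{Si}, $H_n$ converges in the strong resolvent sense to a self-adjoint operator $H$, whose form is the closure of the largest closable form below $q_V$. When $q_V$ is closable, as it is for $V\in L^2_{\rm loc}$ or for $\mu/|x|^2$, the operator $H$ is the usual Friedrichs realisation. The solution of \eqref{heat} is
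\[
u(t)=e^{-tH}u_0+\int_0^te^{-(t-s)H}\one_\omega f(s)\,ds\in C([0,T];L^2(\Omega)).
\]
Since $V_n\le V$ and $|V_n|\le|V|$, truncation preserves the class $\HH(K,\gamma)$.

We shall often use the localisation formula
\begin{equation}\label{IMS}
q_V(\chi u)=\Re\langle(-\Delta-V)u,\chi^2u\rangle+\|u\nabla\chi\|^2,
\end{equation}
valid for $u\in H^1(\Omega)$ and real Lipschitz $\chi$ with $\chi u\in H_0^1(\Omega)$. We also use the ground state identity: if $\phi>0$ and $-\Delta\phi=V\phi$, then $q_V(u)=\int\phi^2|\nabla(u/\phi)|^2$.

\section{Carleman estimate}\label{s:carleman}

\subsection{Choice of the weight $\Phi$}

Fix concentric balls $\omega_0\Subset\omega_1\Subset\dots\Subset\omega_5\Subset\omega$. By \cite[Lemma 1.1]{FI} there is $\psi\in C^2(\overline\Omega)$, positive in $\Omega$ and zero on $\Gamma$, with $\nabla\psi\ne0$ on $\overline\Omega\setminus\omega_0$. We normalise it so that $\delta\le\psi\le C\delta$. For a large constant $\beta$ and a large parameter $\tau$, set
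\[
h(s)=\frac{2\tau}{\beta}e^{\beta s}-2\sqrt{\tau s},\qquad\Phi=h(\psi),\qquad\ell=\min\{\tau^{-1/2},\tau^{-1/4}\psi^{3/4}\},\qquad a=\frac\tau\ell.
\]
Where $\psi\ge1/\tau$, the values of $h$ and its derivatives at $\psi$ satisfy
\begin{equation}\label{hprop}
0\le h\le C\tau,\quad\tau\le h'\le C\tau,\quad h''\ge\beta h',\quad h''\approx\ell^{-2},\quad|h'''|\le Ch''/\psi.
\end{equation}
The remaining parameters will satisfy
\begin{equation}\label{param}
0<d\le1/M,\qquad\tau\ge M/d,\qquad z\in\CC,\quad|z|\le\tau^2/M,
\end{equation}
with $M$ large. Where $\psi\ge d$, we then have
\begin{equation}\label{lprop}
\ell\le M^{-1/4}\psi,\qquad\ell\le1/M,\qquad\tau\ell\ge M^{3/4},\qquad|\nabla\ell|\le CM^{-1/4}.
\end{equation}
Finally, let
\[
D_i=\{x\in\Omega\setminus\overline{\omega_i}:\psi(x)>(i+1)d\},\qquad i=0,\dots,4.
\]

\subsection{Motivation for the choice of $\Phi$}

Up to a bounded error, $\Phi$ is affine on balls of radius $\ell$. These balls must be small compared with $\delta$, because only then does \eqref{H1} resemble a Hardy inequality in the whole space. The term $-2\sqrt{\tau\psi}$ achieves this by adding convexity near $\Gamma$, without changing the size of the gradient. The estimate then reaches distance $M/\tau$ from $\Gamma$, which is what the cost $\exp(C/T)$ requires.

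In \cite{Er,Ca,BZ} the potential is integrated by parts against the weight. Here $V$ has no derivatives, so we invert the conjugated Laplacian on each ball instead. In dimension three its Green function is bounded by the Newtonian kernel with constant one, and its even part is strictly smaller. The Hardy inequality cancels the Newtonian kernel, and the remaining gap controls a truncated Newtonian energy of $Vu$. The localisation errors are concentrated on thin tubes. They can be absorbed because thin tubes have small capacity in $\RR^3$.

\begin{theorem}\label{t:carleman}
Let $V$ satisfy \eqref{H1}, and assume that $N\le3$ or $|V|\le K/\delta^2$. There are $\beta,M,C$, depending only on $\Omega,\omega,K$, such that the following holds under \eqref{param}. If $u\in H^1(\Omega)$ and $F:=(-\Delta-V-z)u\in L^2(\Omega)$, then $X\le CY$, where
\begin{align*}
X&=\|ae^\Phi u\|_{D_0}^2,\\
Y&=\|e^\Phi F\|_{D_0}^2+e^{2h(5d)}\int_{\{\psi\le5d\}}\big(\tau^4|u|^2+|F|^2\big)+e^{C\tau}\int_{\omega_4}\big(|u|^2+|F|^2\big).
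\end{align*}
\end{theorem}

The proof is given in Section \ref{s:proof}.

\section{Proof of the spectral inequality and of Theorem \ref{t:general}}\label{s:control}

We first assume that $V$ is bounded above, so that $H$ has form domain $H_0^1(\Omega)$. No constant will depend on $\sup V$. Condition \eqref{H2} removes the boundary layer from the Carleman estimate.

\begin{proposition}\label{p:resolvent}
There is a constant $M_1$ with the following property. For small $d$, put
\[
\Lambda=K^{-1}(9d)^{-\gamma},\qquad\tau=\frac{M_1+2(2-\gamma)\log(1/d)}{d},\qquad W=e^{h(\max\{\psi,6d\})},\qquad b=\min\{\Lambda,\tau^{3/2}\}.
\]
Then $1\le W\le e^{C\tau}$, and for $u\in D(H)$ and $|z|\le\Lambda/2$,
\begin{equation}\label{resolvent}
b^2\|Wu\|^2\le C\|W(H-z)u\|^2+e^{C\tau}\big(\|u\|_{\omega_4}^2+\|(H-z)u\|_{\omega_4}^2\big).
\end{equation}
\end{proposition}

\begin{proof}
For large $M_1$, \eqref{param} holds. Since $s^2e^{-s}\le3e^{-s/2}$, we also have $\tau^2e^{-\tau d}\le\Lambda$. Let $F=(H-z)u$ and $Z=\Lambda^2\|Wu\|^2_{\{\psi\le6d\}}$. As $h(6d)-h(5d)\ge\tau d$, Theorem \ref{t:carleman} gives
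\begin{equation}\label{XZ}
X\le C\big(\|WF\|^2+Z\big)+e^{C\tau}\big(\|u\|_{\omega_4}^2+\|F\|_{\omega_4}^2\big).
\end{equation}
Take $\chi$ equal to $1$ on $\{\psi\le7d\}$ and to $0$ on $\{\psi\ge8d\}$, with $0\le\chi\le1$ and $|\nabla\chi|\le C/d$. By \eqref{H2} on $\Omega_{9d}$ and \eqref{IMS},
\[
\tfrac12\Lambda\|\chi u\|^2\le\|\chi F\|\,\|\chi u\|+Cd^{-2}\|u\|^2_{\{7d<\psi<8d\}}.
\]
On $\{7d<\psi<8d\}\subset D_0$ we have $\Lambda d^{-2}\le Ca^2$ and $h(6d)\le\Phi-\tau d$. Young's inequality and multiplication by $\Lambda e^{2h(6d)}$ therefore give
\[
Z\le C\|WF\|^2+Ce^{-2\tau d}X.
\]
The constants here and in \eqref{XZ} do not depend on $M_1$. For large $M_1$ we can thus drop $Z$ from the right side of \eqref{XZ} and add it to the left. Since $a\ge\tau^{3/2}$, this proves \eqref{resolvent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
It suffices to consider large $\lambda\ge K_0$. Let $u\in\operatorname{Ran}\one_{[-\lambda,\lambda]}(H)$. Choose $d$ so that $\Lambda=8\lambda$. Then $\lambda\le\tau^2$. Moreover, $\tau\le C\lambda^{1/2}$ if $\gamma=2$, and $\tau\le C\lambda^{1/\gamma}\log\lambda$ in general.

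\emph{Averaging over complex times.} For a large constant $A$, set
\[
\sigma=\frac{16\lambda^2}{A\tau},\qquad U(t)=e^{tH}u\quad(t\in\CC),\qquad dm=\frac\sigma\pi e^{-\sigma|t|^2}\,d\Re t\,d\Im t.
\]
Since $\lambda\le\tau^2$, we have $\sigma\le16b^2/A$. For any bounded operator $L$,
\begin{equation}\label{fock}
\int\|LU\|^2dm=\sum_{n\ge0}\frac{\|LH^nu\|^2}{\sigma^nn!},\qquad\int\|L(H-\sigma\bar t)U\|^2dm=\sigma\int\|LU\|^2dm.
\end{equation}
These are the usual Fock space identities. To check them, expand $U$ in powers of $t$ and note that $HU=U'$. The functions $t^n$ are orthogonal in $L^2(dm)$, with squared norms $n!/\sigma^n$. The functions $nt^{n-1}-\sigma\bar tt^n$ are orthogonal, with squared norms $\sigma\,n!/\sigma^n$.

Put $I=\int\|WU\|^2dm\ge\|u\|^2$, $J=\int\|U\|^2_{\omega_4}dm$ and $t_0=4\lambda/\sigma$. For $|t|>t_0$ we have $\|U(t)\|^2\le e^{2\lambda|t|}\|u\|^2\le e^{\sigma|t|^2/2}\|u\|^2$. As $\sigma t_0^2=A\tau$,
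\[
\int_{|t|>t_0}\|WU\|^2dm\le2e^{C\tau-A\tau/2}\|u\|^2.
\]
For $|t|\le t_0$, apply \eqref{resolvent} to $U(t)$ with $z=\sigma\bar t$. Integrating and using \eqref{fock}, we get
\[
I\le\frac CA\,I+e^{C\tau}J+2e^{C\tau-A\tau/2}\|u\|^2,
\]
with $C$ independent of $A$. In the series for $J$, the $n$-th term is at most $(A\tau/16)^n\|u\|^2/n!$, which is at most $4^{-n}\|u\|^2$ for $n>A\tau$. Fixing $A$ large, we conclude that
\begin{equation}\label{powers}
\|u\|^2\le e^{C\tau}\sum_{n\le A\tau}\frac{\|H^nu\|^2_{\omega_4}}{\sigma^nn!}.
\end{equation}

\emph{Removing the powers of $H$.} The function $w(s)=\one_{\omega_4}\cos(s\sqrt H)u$ is entire, and $\|w(s)\|\le e^{|s|\sqrt\lambda}\|u\|$. The operators $\cos(s\sqrt H)$, $s\in\RR$, propagate supports at speed at most one. This is classical for bounded potentials, and it extends to $V$ by strong resolvent convergence from $\max\{V,-j\}$. Since $H\ge-K_0$, it follows that $\|w(s)\|\le C\|u\|_\omega$ on a real interval $[-s_0,s_0]$, where $s_0\in(0,1)$ depends only on $\omega_4$ and $\omega_5$. The two-constants theorem in the disc $|s|<2$ slit along this interval gives $\vartheta\in(0,1)$ such that
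\[
S:=\sup_{|s|\le1}\|w(s)\|\le Ce^{2\sqrt\lambda}\|u\|_\omega^\vartheta\|u\|^{1-\vartheta}.
\]
By Cauchy's estimates, $\|H^nu\|_{\omega_4}\le(2n)!\,S$. For $n\le A\tau$,
\[
\frac{((2n)!)^2}{\sigma^nn!}\le\Big(\frac{16n^3}{\sigma}\Big)^n\le\Big(\frac{A^4\tau^4}{\lambda^2}\Big)^{A\tau}.
\]
Hence \eqref{powers} yields $\|u\|\le\exp\big(C\tau(1+\log(\tau^2/\lambda))\big)\|u\|_\omega$, which implies \eqref{spectral}.

\emph{General $V$.} Let $u\in\operatorname{Ran}\one_{(-\infty,\lambda]}(H)$. Take a continuous function $\zeta$ equal to $1$ on $(-\infty,\lambda]$ and to $0$ on $[\lambda+1,\infty)$. Then $\zeta(H_n)u\to u$. Apply \eqref{spectral} for $H_n$ at level $\lambda+1$ to $\zeta(H_n)u$, and pass to the limit.

\emph{Observability.} We use the abstract Lebeau--Robbiano theorem \cite{LR,Mi} in the form of \cite[Theorem 2.8]{NTTV}. If a non-negative self-adjoint operator satisfies \eqref{spectral} with $0<\alpha<1$, then it satisfies \eqref{obs} with $\cost\le C'T^{-1/2}\exp(C'T^{-\alpha/(1-\alpha)})$, where $C'$ depends only on $C$ and $\alpha$. Applied to $H+K_0$, this gives \eqref{costbound}.
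\end{proof}

\section{Non existence of controls outside the hypotheses}\label{s:negative}

\subsection{Supercritical potentials}

\begin{proof}[Proof of Theorem \ref{t:main}]
If (i) holds, then $V$ and all the $V_n$ belong to one class $\HH(K,2)$, by Proposition \ref{p:examples}(a). Theorem \ref{t:general} gives (ii) and the bound on the cost.

For the converse we use the first eigenfunction, as in \cite{Er,BZ}. If (i) fails, the lowest eigenvalue $-\lambda_n$ of $H_n$ tends to $-\infty$. Inserting its eigenfunction in \eqref{obs} gives $e^{2\lambda_nT}\le\cost^2e^{2\lambda_nT}/(2\lambda_n)$. Hence $\cost(T,\omega,V_n)\ge\sqrt{2\lambda_n}\to\infty$.
\end{proof}

\subsection{Concentration at a point}

Let $G_\Omega$ denote the Dirichlet Green function of $-\Delta$ in $\Omega$, and also the associated operator. We use the standard estimate, valid for $N\ge3$,
\begin{equation}\label{green}
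G_\Omega(x,x')\approx|x-x'|^{2-N}\min\Big\{1,\frac{\delta(x)\delta(x')}{|x-x'|^2}\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:sharp}(a) and (b)]
Let $x_r=y$ in case (a). In case (b), let $x_r$ be the point at distance $2r$ from $y$ along the inner normal. Put $\phi_r=G_\Omega\one_{B(x_r,r)}$. For each fixed $R>0$,
\begin{equation}\label{conc}
\|\phi_r\|_{\Omega\setminus B(y,R)}/\|\phi_r\|\to0\qquad(r\to0).
\end{equation}
In case (a) this holds because $|x-y|^{2-N}$ is not square integrable near $y$. In case (b), \eqref{green} shows that the numerator is $O(r^4)$ and the denominator is at least $cr^{7/2}$.

We construct $\varphi_j=\varphi_{j-1}+c_j\phi_{r_j}/\|\phi_{r_j}\|$, starting from $\varphi_0=0$. Set $V^{(j)}=-\Delta\varphi_j/\varphi_j$ and $v_j=\chi_j\varphi_j$, where $\chi_j$ is a standard cut-off equal to $1$ on $B(y,R_j)$ and supported in $B(y,2R_j)$. By the ground state identity,
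\[
q_{V^{(j)}}(v_j)=\int|\nabla\chi_j|^2\varphi_j^2\le CR_j^{N-2}\|\varphi_{j-1}\|_\infty^2+CR_j^{-2}c_j^2\,\frac{\|\phi_{r_j}\|^2_{\Omega\setminus B(y,R_j)}}{\|\phi_{r_j}\|^2}.
\]
At stage $j$, first choose $0<c_j\le2^{-j}$ so small that
\begin{equation}\label{later}
\int(-\Delta\varphi_i)\Big(\frac1{\varphi_i}-\frac1{\varphi_j}\Big)v_i^2<\frac{c_i^2}{i}\qquad\text{for all }i<j,
\end{equation}
whatever the later choice of $r_j$. This is possible by induction, since $\|\varphi_j-\varphi_{j-1}\|=c_j$ and $\Delta\varphi_i$ is bounded with compact support. Then choose $R_j<1/j$ small, and finally $r_j<R_j/3$ small. By \eqref{conc} we can arrange that $q_{V^{(j)}}(v_j)\le c_j^2/j$ and $\|v_j\|\ge c_j/2$.

Let $\varphi=\lim\varphi_j\in L^2(\Omega)$. Off $y$, the sequence $-\Delta\varphi_j$ is locally eventually constant. Thus $V=\lim V^{(j)}$ exists almost everywhere, is locally bounded off $y$, and is supported in the closure of $\bigcup_jB(x_{r_j},r_j)$. Since $q_{V^{(j)}}\ge0$, Fatou's lemma gives \eqref{hardy} with $A=0$, and in particular $V\in L^1_{\rm loc}$. Also $V\ge-\Delta\varphi_j/\varphi$, so \eqref{later} gives $q_V(v_j)\le2c_j^2/j\le8\|v_j\|^2/j$.

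The form of $H$ is non-negative and at most $q_V$. Therefore
\[
\|e^{-tH}v_j-v_j\|^2\le t\,q_V(v_j)\le8t\|v_j\|^2/j.
\]
Since $v_j=0$ on $\omega$ for large $j$, inequality \eqref{obs} fails.
\end{proof}

\subsection{Sharpness of the exponent $\gamma>1$}

\begin{proof}[Proof of Theorem \ref{t:sharp}(c)]
Let $m$ be a large even integer and $r=m^{\gamma-3}$. Let $y_1,\dots,y_m$ be equally spaced on the equator of the sphere $|x|=1-2r$. Put
\[
S=\bigcup_iB(y_i,r),\qquad\phi=G_\Omega\one_S,\qquad V=V^m=(1/\phi-m^\gamma)\one_S.
\]
By \eqref{green}, $\phi\approx r^2$ on $S$. Hence $0\le V\le Cr^{-2}\one_S\le K/\delta^2$, and \eqref{H1} holds. The ground state identity reads
\begin{equation}\label{gs}
q_V(v)=\int\phi^2|\nabla(v/\phi)|^2+m^\gamma\|v\|_S^2.
\end{equation}

\emph{Verification of \eqref{H2}.} For $d<r$ we have $V=0$ in $\Omega_d$, and the range $r\le d<10r$ follows from $d=10r$. So let $10r\le d\le1/4$, and let $G_d\le G_\Omega$ be the Green function of the shell $\Omega_d$.

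The function $\phi-G_d\one_S$ is non-negative and harmonic in $\Omega_d$. By \eqref{green}, it is at least $cr^4/d^2$ on the cap of radius $d$ of the sphere $\{\delta=d\}$ nearest to $y_i$. By Hopf's lemma at scale $d$, it is at least $cr^5/d^3$ on $B(y_i,r)$. Thus $G_d\one_S\le(1-cr^3/d^3)\phi$ on $S$. Also $V\phi\le(1-cm^\gamma r^2)\one_S$. Schur's test gives
\[
\|V^{1/2}G_dV^{1/2}\|\le\sup_S\frac{G_d(V\phi)}{\phi}\le1-cr^2\big(m^\gamma+rd^{-3}\big)\le1-cr^2d^{-\gamma}.
\]
For the last inequality, use the first term if $md\ge1$ and the second if $md<1$.

Next, \eqref{green} gives $G_\Omega(x,x')\le Cr|x-x'|^{-2}$ for $x\in S$, and $\phi\le C\sum_ir^4(r+|\cdot-y_i|)^{-2}$. Hence, on $S$,
\[
G_\Omega\phi\le C\sum_i\frac{r^5}{r+|\cdot-y_i|}\le Cr^4.
\]
Schur's test now gives $\|V^{1/2}G_d^2V^{1/2}\|\le Cr^2$. Let $s=c'd^{-\gamma}$ with $c'$ small. In $\Omega_d$ we have $(-\Delta-s)^{-1}\le G_d+2sG_d^2$ as operators, so $\|V^{1/2}(-\Delta-s)^{-1}V^{1/2}\|\le1$. This says that $q_V(v)\ge s\|v\|^2$ on $H_0^1(\Omega_d)$.

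\emph{A poorly observed eigenfunction.} Let $\chi_i$ be rotated copies of a cut-off equal to $1$ on $B(y_1,1/m)$ and supported in $B(y_1,2/m)$. On the support of $\nabla\chi_i$ we have $\phi\le Cr^4m^2$. So \eqref{gs} gives $q_V(\chi_i\phi)\le Cr^7(rm^3+m^\gamma)\le Cr^7m^\gamma$, while $\|\chi_i\phi\|^2\ge cr^7$.

The function $\sum_i(-1)^i\chi_i\phi$ changes sign under the rotation by $2\pi/m$, which commutes with $H$. Hence $H$ has an eigenfunction $v$ with the same symmetry and with eigenvalue $0\le\lambda\le Cm^\gamma$. It contains only spherical harmonics of degree $l\ge m/2$. In $B(0,1/2)$ it solves $\Delta v+\lambda v=0$, so its radial coefficients are multiples of the spherical Bessel functions $j_l(\sqrt\lambda|x|)$. Since $\lambda\ll l^2$, these increase faster than $|x|^{l/2}$. Thus $\|v\|_\omega\le2^{-m/4}\|v\|$, and \eqref{obs} gives
\[
\cost(T,\omega,V^m)\ge T^{-1/2}\,2^{m/4}e^{-Cm^\gamma T}.\qedhere
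\]
\end{proof}

\section{Proof of the Carleman estimate}\label{s:proof}

We assume $N=3$ and treat the other cases at the end. The constant $\beta$ is fixed in Lemma \ref{l:L2}, and $M$ is then taken large. Constants $C,c$ do not depend on $M$, and we write $\varepsilon=(\log M)^{-1/2}$. The four lemmas below are proved in Appendix \ref{a:lemmas}.

\subsubsection*{Step 1. Notation and localisation}

Choose a maximal family of points $x_j\in D_1$ such that the balls $B(x_j,\ell(x_j)/3)$ are disjoint. Set $\ell_j=\ell(x_j)$, $a_j=\tau/\ell_j$ and $B_j=B(x_j,\ell_j)$. By \eqref{lprop}, the functions $\ell$ and $\psi$ vary by a factor $1+O(M^{-1/4})$ on $10B_j$. Hence the finitely many balls $B_j$ cover $D_1$, and the balls $10B_j$ lie in $D_0$ and have bounded overlap.

Call $j$ \emph{inner} if $x_j\in D_3$, and \emph{outer} otherwise. If $j$ is inner, then $10B_j\subset D_2$. If $j$ is outer, then $10B_j$ lies in $\{\psi\le5d\}$ or in $\omega_4$.

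For each $j$ use orthonormal coordinates centred at $x_j$ in which $\nabla\Phi(x_j)=(0,0,\tau_j)$, so that $\tau_j\approx\tau$. Write $r=|x|$ and $\rho(x)=|(x_1,x_2)|$. Define
\[
\nu=\tau_j-\frac{i\Im z}{2\tau_j},\qquad k=\sqrt{\nu^2+z},\qquad e_j(x)=e^{\Phi(x_j)+\nu x_3}.
\]
Then $k$ is real and positive, $k\approx\tau$, and $|\nu-k|\le Ck/M$. Since $|D^2\Phi|\le C\ell^{-2}$, we have $|e_j|\approx e^\Phi$ on $10B_j$. Moreover,
\[
e_j(-\Delta-z)e_j^{-1}=P:=-\Delta+2\nu\partial_3-k^2.
\]
We measure the potential term with the truncated Newtonian energy
\[
\EE(g)=\iint\kappa(x-y)g(x)g(y)\,dx\,dy,\qquad\kappa(x)=\frac{1-e^{-\tau|x|}}{|x|}\approx\min\{\tau,|x|^{-1}\}.
\]
The kernel $\kappa$ and its Fourier transform are positive. Hence $\EE$ is monotone on non-negative functions, and $\EE(g_1+\dots+g_n)\le n\sum_i\EE(g_i)$. Set
\[
g=e^\Phi|V||u|,\qquad\EE_j=\EE(\one_{B_j}g).
\]

\subsubsection*{Step 2. The technical lemmas}

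\begin{lemma}\label{l:L2}
In any dimension, if $\beta$ and then $M$ are large, then
\[
\|ae^\Phi v\|\le C\|e^\Phi(\Delta+z)v\|
\]
for every $v\in H^2$ with compact support in $D_0$.
\end{lemma}

\begin{lemma}\label{l:kernel}
For $k>0$ and $|\nu-k|\le k/4$, the operator $P$ has a fundamental solution $G_\nu$ with Fourier transform $1/p$, where $p(\xi)=|\xi|^2+2i\nu\xi_3-k^2$. The function $G_k$ is real, and
\begin{align}
4\pi r\,|G_k(x)|&\le\min\{1,C(1+k\rho)^{-1/2}\},\label{G1}\\
2\pi r\,|G_k(x)+G_k(-x)|&\le1-c(1-e^{-kr}),\label{G2}\\
|G_\nu(x)-G_k(x)|&\le Ck^{-1}|\nu-k|\min\{k,1/r\}.\label{G3}
\end{align}
\end{lemma}

In the next two lemmas and in Step 3 we fix $j$ and write $B,\ell,a$ for $B_j,\ell_j,a_j$. We put $G_\nu^*(x)=\overline{G_\nu(-x)}$.

\begin{lemma}\label{l:tube}
If $f\in L^1$ is supported in $4B$, then
\begin{equation}\label{tube}
\frac1\ell\iint\big(1+k\rho(x-y)\big)^{-1/2}|f(x)||f(y)|\le C\varepsilon^2\EE(|f|).
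\end{equation}
If $f$ is supported in $2B$, and $v=G_\nu*f$ or $v=G_\nu^**f$, then
\begin{equation}\label{GL2}
\|v\|^2_{5B}+\tau^{-2}\|\nabla v\|^2_{4B\setminus3B}\le C\varepsilon a^{-1}\EE(|f|).
\end{equation}
\end{lemma}

\begin{lemma}\label{l:hardy}
Let $w\in H^1$ be supported in $2B$, and let $f=|V|w$. Then
\begin{equation}\label{dual}
\iint\frac{|f(x)||f(y)|}{4\pi|x-y|}\le\int|V||w|^2+CM^{-1/4}\EE(|f|).
\end{equation}
Moreover, the function $u$ of Theorem \ref{t:carleman} satisfies
\begin{equation}\label{mass}
\Big(\int_B|V||u|\Big)^2\le C\ell\big(\tau^2\|u\|^2_{3B}+\tau^{-2}\|F\|^2_{3B}\big).
\end{equation}
\end{lemma}

\subsubsection*{Step 3. Bound for the energy of $Vu$}

We claim that
\begin{equation}\label{local}
\EE_j\le C\varepsilon\Big(\EE(\one_{4B}g)+a\|e^\Phi u\|^2_{4B}+a^{-1}\|e^\Phi F\|^2_{4B}\Big).
\end{equation}
Take cut-offs $\chi\in C_c^\infty(2B)$ and $\tilde\chi\in C_c^\infty(4B)$ at scale $\ell$, with values in $[0,1]$, such that $\chi=1$ on $B$ and $\tilde\chi=1$ on $3B$. Put $w=e_ju$ and $f=\chi|V|w$. Since $Pw=Vw+e_jF$,
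\[
\tilde\chi w=G_\nu*\big(\tilde\chi Vw+\tilde\chi e_jF+[P,\tilde\chi]w\big).
\]
Multiply by $\chi\bar f$, integrate, and take real parts. The integrals converge absolutely, because $|G_\nu|\le C/r$ and, by \eqref{H1}, $|V||w|$ has locally finite Newtonian energy.

Let $\mathsf s=1$ where $V\ge0$ and $\mathsf s=-1$ elsewhere. Since $\chi\tilde\chi=\chi$, we obtain
\begin{equation}\label{pairing}
\int|V|\chi^2|w|^2=\Re(I_1+I_2+I_3),
\end{equation}
where
\begin{align*}
I_1&=\iint\bar f(x)G_\nu(x-y)\mathsf s(y)f(y),\\
I_2&=\iint\bar f(x)G_\nu(x-y)\big(\chi(x)-\chi(y)\big)(\tilde\chi Vw)(y),\\
I_3&=\big\langle\tilde\chi e_jF+[P,\tilde\chi]w,\;G_\nu^**(\chi f)\big\rangle.
\end{align*}

By \eqref{G3}, replacing $G_\nu$ by $G_k$ in $I_1$ costs at most $CM^{-1}\EE(|f|)$. As $G_k$ is real, the real part of the resulting integral is
\[
\iint\Re\big(\bar f(x)f(y)\big)\,\frac{\mathsf s(y)G_k(x-y)+\mathsf s(x)G_k(y-x)}{2}.
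\]
By \eqref{G1}, the fraction is at most $1/(4\pi|x-y|)$ in modulus. By \eqref{G2}, it is at most $1/(4\pi|x-y|)-c\kappa(x-y)$ when $\mathsf s(x)=\mathsf s(y)$. Also
\[
\EE(\one_{\{\mathsf s=1\}}|f|)+\EE(\one_{\{\mathsf s=-1\}}|f|)\ge\tfrac12\EE(|f|).
\]
Using \eqref{dual} for $\chi w$ and taking $M$ large, we find
\begin{equation}\label{gap}
\Re I_1\le\int|V|\chi^2|w|^2-c\,\EE(|f|).
\end{equation}

For $x,y\in4B$, the bounds \eqref{G1} and \eqref{G3} give
\[
|G_\nu(x-y)|\,|\chi(x)-\chi(y)|\le C\ell^{-1}\big(1+k\rho(x-y)\big)^{-1/2}+CM^{-1}\kappa(x-y).
\]
So $|I_2|\le C\varepsilon^2\EE(\one_{4B}g)$ by \eqref{tube}.

In $I_3$, the coefficients of $[P,\tilde\chi]$ are supported in $4B\setminus3B$. We move this operator to the right by integration by parts and apply \eqref{GL2}:
\[
|I_3|\le C\big(\varepsilon a^{-1}\EE(|f|)\big)^{1/2}\big(\|e^\Phi F\|_{4B}+a\|e^\Phi u\|_{4B}\big).
\]
Insert these three bounds in \eqref{pairing}. The finite term $\int|V|\chi^2|w|^2$ cancels. Young's inequality and $\EE_j\le C\EE(|f|)$ give \eqref{local}.

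Now put $\mathcal S=\sum_ja_j\EE_j$. For outer $j$, use $\kappa\le\tau$ and \eqref{mass}:
\[
a_j\EE_j\le C\sup_{B_j}e^{2\Phi}\,\big(\tau^4\|u\|^2_{3B_j}+\|F\|^2_{3B_j}\big).
\]
These terms sum to at most $CY$. For inner $j$, the ball $4B_j$ is covered by a bounded number of balls $B_i$ that meet it, and $a_i\approx a_j$ for these. Summing \eqref{local} therefore gives $\mathcal S\le C\varepsilon(\mathcal S+X)+CY$. Since $\mathcal S$ is finite, for large $M$ we get
\begin{equation}\label{energy}
\mathcal S\le C\varepsilon X+CY.
\end{equation}

\subsubsection*{Step 4. Conclusion}

Partition $D_1$ into measurable sets $A_j\subset B_j$. With the cut-offs $\tilde\chi_j$ of Step 3, and the kernel $G_\nu$ and operator $P$ belonging to $B_j$, set
\[
v_j=G_\nu*(\one_{A_j}e_jVu),\qquad u_1=\sum_je_j^{-1}\tilde\chi_jv_j,\qquad R=\sum_je_j^{-1}[P,\tilde\chi_j]v_j.
\]
Then $v=u-u_1$ satisfies $(-\Delta-z)v=F-R$ in $D_1$, so $v\in H^2_{\rm loc}(D_1)$. By \eqref{GL2}, bounded overlap and \eqref{energy},
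\begin{equation}\label{remainder}
\|ae^\Phi u_1\|^2_{D_0}+\|e^\Phi R\|^2_{D_1}\le C\varepsilon\mathcal S\le C\varepsilon(X+Y).
\end{equation}

Take $\theta\in C_c^2(D_2)$ with $\theta=1$ on $D_3$, $|\nabla\theta|\le C/\ell$ and $|\Delta\theta|\le C/\ell^2$. Take also $\theta_1\in C_c^1(D_1\setminus\overline{D_4})$, equal to $1$ on the support of $\nabla\theta$, with $|\nabla\theta_1|\le C/\ell$. Testing the equation for $v$ with $\theta_1^2\ell^{-2}e^{2\Phi}\bar v$ gives
\[
\|\theta_1\ell^{-1}e^\Phi\nabla v\|^2\le C\|ae^\Phi v\|^2_{D_1\setminus D_4}+C\|e^\Phi(F-R)\|^2_{D_1}.
\]
This controls the commutator $[\Delta,\theta]v$. Lemma \ref{l:L2}, applied to $\theta v$, therefore bounds $\|ae^\Phi v\|^2_{D_3}$ by a multiple of the same right-hand side. Since $a\le\tau^2$, we have $\|ae^\Phi u\|^2_{D_0\setminus D_4}\le Y$. Together with \eqref{remainder}, this gives $X\le CY+C\varepsilon X$. Taking $M$ large proves the theorem for $N=3$.

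If $N<3$, run the same proof on $\Omega\times(\RR/L\mathbb Z)^{3-N}$ with $L>\operatorname{diam}\Omega$. Take $u,V,\psi$ and the sets $\omega_i$ independent of the added variables. Condition \eqref{H1} persists by Fubini's theorem. Lemma \ref{l:L2} uses only integration by parts, and all the other arguments take place in Euclidean balls.

If $|V|\le K/\delta^2$ and $N$ is arbitrary, only Step 4 is needed, with $u_1=0$ and $R=-Vu$. Indeed $|V|\le Ca/M$ on $D_0$ by \eqref{lprop}, so \eqref{remainder} holds. \qed

\section{Open problems and perspectives}\label{s:open}

\begin{itemize}
\item \emph{Strong repulsion.} In the interior, \eqref{H1} restricts the negative part of $V$ as much as the positive part, whereas \cite{Er} allows $\mu/|x|^2$ for every $\mu<0$. We do not know whether Theorem \ref{t:general} holds for $N=3$ when the negative part is form-bounded with an arbitrary bound.
\item \emph{Measurable control sets.} It is natural to ask whether \eqref{spectral} holds, uniformly in $\HH(K,2)$, when $\omega$ only has positive measure. This would require propagation of smallness for potentials with no integrability beyond \eqref{H1}.
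\item \emph{Time-dependent potentials.} Section \ref{s:control} relies on the spectral theorem. It gives no information on potentials $V(x,t)$ that satisfy a Hardy inequality at each time.
\end{itemize}

\appendix
\section{Proof of the technical lemmas}\label{a:lemmas}

\begin{proof}[Proof of Lemma \ref{l:L2}]
Let $w=e^\Phi v$ and $Q=|\nabla\Phi|^2+\Re z$. Write $\mathrm S=\Delta+Q$ and $\mathrm A=-2\nabla\Phi\cdot\nabla+i\Im z$. Then $e^\Phi(\Delta+z)v=\mathrm Sw+\mathrm Aw-(\Delta\Phi)w$. Integration by parts gives
\[
2\Re\langle\mathrm Sw,\mathrm Aw\rangle=4\int\Big(D^2\Phi(\nabla w,\nabla\bar w)+D^2\Phi(\nabla\Phi,\nabla\Phi)|w|^2\Big)-2\int\Delta\Phi\,\big(|\nabla w|^2-Q|w|^2\big).
\]
Put $m=h''(\psi)|\nabla\psi|^2$. On $D_0$ we have $m\ge c\beta h'$ and
\[
\Delta\Phi=m+O(h'),\qquad D^2\Phi\ge-Ch',\qquad D^2\Phi(\nabla\Phi,\nabla\Phi)=(m+O(h'))|\nabla\Phi|^2,
\]
with constants depending only on $\psi$. For large $M$, also $|Q|\le2|\nabla\Phi|^2$. Hence, if $\beta$ is fixed large,
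\[
\frac12\int m\big(|\nabla w|^2+|\nabla\Phi|^2|w|^2\big)\le2\Re\langle\mathrm Sw,\mathrm Aw\rangle+3\int m\big(|\nabla w|^2-Q|w|^2\big).
\]
The last integral equals $-\Re\int m\bar w\,\mathrm Sw-\Re\int\bar w\,\nabla m\cdot\nabla w$. The right-hand side is therefore at most
\[
C\|e^\Phi(\Delta+z)v\|^2+C\|mw\|^2+C\int|\nabla m||w||\nabla w|.
\]
By \eqref{hprop} and \eqref{lprop}, $m\approx\ell^{-2}\le M^{-3/2}\tau^2$ and $|\nabla m|\le Cm\tau/M$. So the last two terms are absorbed for large $M$. Since $m|\nabla\Phi|^2\approx a^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:kernel}]
Let $J_0,J_1$ be the Bessel functions. For $|\nu-k|\le k/2$, set $z=k^2-\nu^2$, choose $\mu$ with $\mu^2=-z$, and define
\[
U(x)=\frac{e^{-\mu r}}{r}-\int_\mu^\nu e^{-sx_3}J_0\big(\rho\sqrt{s^2+z}\big)\,ds,\qquad G_\nu=\frac{e^{\nu x_3}}{4\pi}U.
\]
The integrand is entire in $s$ and is annihilated by $\Delta+z$. Hence $G_\nu$ is a fundamental solution of $P$.

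\emph{The case $\nu=k$.} Here $z=\mu=0$. The Bessel equations give
\[
\frac{d}{ds}\Big[se^{-sx_3}\big(\rho J_1(s\rho)-x_3J_0(s\rho)\big)\Big]=e^{-sx_3}(sr^2-x_3)J_0(s\rho).
\]
For fixed $\rho>0$ it follows that
\[
\partial_3(rU)=-ke^{-kx_3}\Theta(x_3),\qquad\Theta(s):=\frac{sJ_0(k\rho)-\rho J_1(k\rho)}{\sqrt{s^2+\rho^2}}.
\]
For $x_3>0$ we have $U=\int_k^\infty e^{-sx_3}J_0(s\rho)\,ds$, so $rU\to0$ as $x_3\to+\infty$. Therefore, for all $x_3\in\RR$,
\begin{equation}\label{average}
4\pi rG_k(x)=\int_0^\infty ke^{-kt}\,\Theta(x_3+t)\,dt.
\end{equation}
By Cauchy--Schwarz, $|\Theta|\le j(k\rho)$, where $j=(J_0^2+J_1^2)^{1/2}$. We have $j(0)=1$, $(j^2)'(s)=-2J_1(s)^2/s$ and $j(s)\le C(1+s)^{-1/2}$. This proves \eqref{G1}. It also proves \eqref{G2} for $k\rho\ge1$, since $j(1)<1$.

If $k\rho\le1$, then $0\le J_0(k\rho)\le1$ and $0\le J_1(k\rho)\le1/2$. Hence $\Theta(s)\le2^{-1/2}$ for $s\le\rho$, and $\Theta(s)\ge-1/2$ for $s\ge0$. Average \eqref{average} over the points $\pm x$, and use $|\Theta|\le1$ and $|x_3|+\rho\ge r$. This gives
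\[
-\tfrac34\le2\pi r\big(G_k(x)+G_k(-x)\big)\le1-\tfrac12\big(1-2^{-1/2}\big)\big(1-e^{-kr}\big),
\]
which completes the proof of \eqref{G2}.

\emph{Complex $\nu$.} Write $x_3=r\cos\vartheta$ and $\rho=r\sin\vartheta$. With $k_s=\sqrt{s^2+z}$,
\[
\partial_\vartheta\big[e^{-sx_3}J_0(k_s\rho)\big]=\frac d{ds}\big[e^{-sx_3}k_sJ_1(k_s\rho)\big].
\]
Thus $\partial_\vartheta U=-e^{-\nu x_3}kJ_1(k\rho)$. At $\vartheta=0$ we have $U=e^{-\nu r}/r$. Consequently
\[
4\pi rG_\nu=e^{-\nu r(1-\cos\vartheta)}-kr\int_0^\vartheta e^{-\nu r(\cos t-\cos\vartheta)}J_1(kr\sin t)\,dt,
\]
which is holomorphic in $\nu$. For $kr\le1$ it equals $1+O(kr)$.

For $kr\ge1$ it is bounded. Indeed, where $|\cos t|\le1/2$, use $\cos t$ as the variable of integration, together with $|J_1|\le1$ and $\Re\nu\ge k/2$. On the two remaining intervals, write
\[
krJ_1(kr\sin t)=-\frac1{\cos t}\,\partial_tJ_0(kr\sin t)
\]
and integrate by parts. There the function $e^{-\nu r(\cos t-\cos\vartheta)}/\cos t$ has supremum and total variation at most $C$.

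We have shown that $|4\pi rG_\nu-1|\le C\min\{1,kr\}$ for $|\nu-k|\le k/2$. Cauchy's estimate in $\nu$ gives \eqref{G3}.

\emph{The Fourier transform.} Let $D(\xi)$ be the distance from $\xi$ to the circle $\{\xi_3=0,\ |\xi|=k\}$. Considering $\Re p$ and $\Im p$ gives
\begin{equation}\label{symbol}
|p(\xi)|\ge c(k+|\xi|)D(\xi),
\end{equation}
so $1/p$ is locally integrable. The Fourier transform of $G_\nu-\mathcal F^{-1}(1/p)$ is annihilated by $p$, and is therefore supported in the circle. The convolution of this difference with a Schwartz function is thus a polynomial in $x_3$. It also tends to zero at infinity, by $|G_\nu|\le C/r$ and the Riemann--Lebesgue lemma. Hence it vanishes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:tube}]
Put $s=(\ell/\tau)^{1/2}$, so that $1/\tau\le s\le\ell$. For $x,y\in4B$ we have $1/\ell\le C\kappa(x-y)$. So the pairs with $\rho(x-y)>s$ contribute at most $C(\tau\ell)^{-1/4}\EE(|f|)$ to \eqref{tube}.

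Tile $\RR^2$ by squares $Q$ of side $s$, and let $f_Q=|f|\one_{Q\times\RR}$. The remaining pairs contribute at most $C\ell^{-1}\sum_Q(\int f_Q)^2$. For each dyadic $L\in[s,\ell]$, cut the support of $f_Q$ into at most $C\ell/L$ pieces of height $L$. Cauchy--Schwarz gives
\[
\iint_{|x-y|\le2L}f_Q(x)f_Q(y)\ge\frac{cL}{\ell}\Big(\int f_Q\Big)^2.
\]
Since $\kappa(x)\ge c\sum_LL^{-1}\one_{\{|x|\le2L\}}$, we obtain $\EE(f_Q)\ge c\,\ell^{-1}\log(\tau\ell)(\int f_Q)^2$. Now $\sum_Q\EE(f_Q)\le\EE(|f|)$ and $\log(\tau\ell)\ge c\varepsilon^{-2}$. This proves \eqref{tube}.

For \eqref{GL2}, the two choices of $v$ are treated in the same way. On $5B$ we may replace $G_\nu$ by $\zeta(\cdot/\ell)G_\nu$, where $\zeta\in C_c^\infty$ equals $1$ on $B(0,10)$. This smooths the multiplier, as in \cite{HT}. Precisely, let $\mathfrak q(\xi)=(k+|\xi|)(D(\xi)+1/\ell)$. Then
\[
\mathfrak q(\xi)\le\mathfrak q(\xi')(1+\ell|\xi-\xi'|)^2,\qquad\frac1{|p|}\le\frac C{\mathfrak q}\Big(1+\frac1{\ell D}\Big),
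\]
by $k\ell\ge1$ and \eqref{symbol}. The averages of $1/(\ell D)$ over balls of radius $1/\ell$ are bounded. Convolving $1/p$ with the Fourier transform of $\zeta(\cdot/\ell)$, we see that the new multiplier is at most $C/\mathfrak q$. Hence
\begin{equation}\label{dyadic}
\|v\|^2_{5B}\le C\int\frac{|\hat f|^2}{(k^2+|\xi|^2)^2}+\frac C{k^2}\sum_LL^2\int_{\{D\le1/L\}}|\hat f|^2,
\end{equation}
where $L$ runs over the numbers $2^{-i}\ell\ge1/k$ with $i\ge0$.

The first multiplier has kernel $e^{-kr}/(8\pi k)\le Ck^{-2}\kappa$, so it contributes at most $Ck^{-2}\EE(|f|)$. For the others, use
\[
\one_{\{D\le1/L\}}(\xi)\le CkL\int_0^{2\pi}e^{-L^2|\xi-k(\cos t,\sin t,0)|^2}\,dt.
\]
The inverse Fourier transform of the right side is $CkL^{-2}J_0(k\rho)e^{-r^2/4L^2}$. So the term of \eqref{dyadic} with index $L$ is at most
\[
\frac Ck\iint\big(1+k\rho(x-y)\big)^{-1/2}e^{-|x-y|^2/4L^2}|f(x)||f(y)|\le\frac Ck\min\{L,\varepsilon^2\ell\}\,\EE(|f|).
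\]
Here we used $e^{-r^2/4L^2}\le CL\kappa$ for the first bound and \eqref{tube} for the second. Since $\min\{L,\varepsilon^2\ell\}\le\varepsilon\sqrt{L\ell}$, the sum over $L$ is at most $C\varepsilon(\ell/k)\EE(|f|)$. This gives the bound for $\|v\|_{5B}$.

Outside $2B$ the function $v$ solves $Pv=0$ or $P^*v=0$. Caccioppoli's inequality then gives $\|\nabla v\|_{4B\setminus3B}\le C\tau\|v\|_{5B}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:hardy}]
Let $\delta_0=\delta(x_j)$, so that $\ell\le CM^{-1/4}\delta_0$. Let $m=\int|f|$ and $U=(4\pi r)^{-1}*|f|$. By \eqref{H1}, $|f|\in H^{-1}$, so $U\in H^1_{\rm loc}$. The function $\varphi=(U-m/(\pi\delta_0))_+$ is supported in $\overline B(x_j,\delta_0/2)$. It satisfies $\int|\nabla\varphi|^2=\int|f|\varphi$ and, by Minkowski's inequality, $\|\varphi\|^2\le C\delta_0m^2$. By \eqref{H1},
\[
2\int|f|\varphi\le\int|V||w|^2+\int|V|\varphi^2\le\int|V||w|^2+\int|f|\varphi+C\frac{m^2}{\delta_0}.
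\]
Since $\int|f|\varphi\ge\int|f|U-m^2/(\pi\delta_0)$ and $m^2\le C\ell\,\EE(|f|)$, this proves \eqref{dual}.

For \eqref{mass}, note that the form $\tilde q(v)=q_{|V|}(v)+K\|v/\delta\|^2$ is non-negative by \eqref{H1}. Take cut-offs $\varphi\in C_c^\infty(2B)$ and $\chi\in C_c^\infty(3B)$ at scale $\ell$, with values in $[0,1]$, such that $\varphi=1$ on $B$ and $\chi=1$ on $2B$. Then $\tilde q(\varphi)\le C\ell$. By \eqref{IMS},
\[
\tilde q(\chi|u|)\le q_V(\chi u)+K\|\chi u/\delta\|^2\le C\big(\tau^2\|u\|^2_{3B}+\tau^{-2}\|F\|^2_{3B}\big).
\]
The associated bilinear form satisfies
\[
\int|V||u|\varphi=-\tilde q(\varphi,\chi|u|)+\int|u|\big(K\varphi/\delta^2-\Delta\varphi\big).
\]
Apply Cauchy--Schwarz for $\tilde q$ to the first term. The second is at most $C\ell^{-1/2}\|u\|_{2B}\le C\ell^{1/2}\tau\|u\|_{2B}$. This gives \eqref{mass}.
\end{proof}

\section{Proof of the propositions of Section \ref{s:hardy}}\label{a:hardy}

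\begin{proof}[Proof of Proposition \ref{p:examples}]
(a) For small $d$, the function $\delta$ is $C^2$ in $\Omega_d$ and $\Delta\delta$ is bounded. There the positive function $\phi=\delta^{1/2}(2-\delta/d)$ satisfies
\[
-\Delta\phi-\frac{\phi}{4\delta^2}\ge\delta^{-1/2}\Big(\frac1d-C\Big)\ge\frac{\phi}{2d^2}.
\]
The ground state identity gives \eqref{H2} with $\gamma=2$.

(b) Condition \eqref{H1} follows from $|V|\le V+2A/\delta^2$. On $C_c^\infty(\Omega_d)$ we have $q_V(u)\ge(A^{-1}d^{-\gamma}-A)\|u\|^2$, which gives \eqref{H2}.

(c) Condition \eqref{H1} is immediate. For \eqref{H2}, use $q_V(u)\ge c(1-\theta)\|u/\delta\|^2-A\|u\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Choose smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=0$ where $\delta\ge3/(4K)$ and $\chi_2=0$ where $\delta\le1/(2K)$. For $u\in C_c^\infty(\Omega)$,
\[
q_V(u)=q_V(\chi_1u)+q_V(\chi_2u)-\|u\nabla\chi_1\|^2-\|u\nabla\chi_2\|^2.
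\]
The first term is non-negative by \eqref{H2}, and the second is at least $-4K^3\|u\|^2$ by \eqref{H1}. The result extends to $H_0^1(\Omega)$ by density.
\end{proof}

\end{document}
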